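\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\PCoh}{\mathsf{PCoh}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\uExt}{\underline{Ext}}
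\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Perverse coherent sheaves of finite length]{Perverse coherent sheaves of finite length\\ form a quasi-hereditary category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perverse coherent sheaves on the nilpotent cone are known to form a quasi-hereditary category in good characteristic. We prove that the same holds for any reductive group acting on any affine or projective scheme, in any characteristic and for any perversity, as soon as the category has finite length. In fact, every finite set of simple objects generates the module category of a finite-dimensional algebra. Both statements can fail for nonreductive groups.
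\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a reductive group, possibly disconnected, over an algebraically closed field $\Bbbk$ of arbitrary characteristic. Let $X$ be a $G$-scheme that is projective over an affine scheme (see Section~\ref{ss:schemes}); any affine $G$-scheme of finite type is allowed. Each perversity $p$ determines an abelian category $\PCoh^G(X,p)$ of equivariant perverse coherent sheaves~\cite{ab}. We call $p$ \emph{strict} if it is strictly monotone and strictly comonotone. Strict perversities exist, for instance, when there are finitely many orbits and no orbit has codimension one in the closure of another.

Call a finite-length abelian category \emph{truncation-finite} if every finite set of simple objects generates a Serre subcategory equivalent to the category of finite-dimensional modules over a finite-dimensional algebra. Our main results are as follows.

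\begin{thm}\label{thm:main}
The following conditions are equivalent:
\begin{enumerate}
\item The perversity $p$ is strict.
\item The category $\PCoh^G(X,p)$ has finite length.
\item The category $\PCoh^G(X,p)$ is quasi-hereditary.
\item The category $\PCoh^G(X,p)$ is truncation-finite.
\end{enumerate}
When they hold, there are countably many simple objects, and the category is quasi-hereditary for every linear order on them with finite principal lower sets. If, in addition, $X$ is projective over an affine scheme as a $(G\times\Gm)$-scheme, the graded versions of these conclusions hold for $\PCoh^{G\times\Gm}(X,p)$.
\end{thm}

\begin{thm}\label{thm:tstr}
Let $\fA$ be the heart of a bounded $t$-structure $({}^t\fD^{\le0},{}^t\fD^{\ge0})$ on $\Db\Coh^G(X)$. Assume that $\fA$ has finite length, and that for some integer $a$, every complex concentrated in degrees ${}\le a$ lies in ${}^t\fD^{\le0}$. Then $\fA$ is truncation-finite and has countably many simple objects. It is quasi-hereditary for every linear order on them with finite principal lower sets.
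\end{thm}

Here ``quasi-hereditary'' has the meaning it has in~\cite{bez,a1}; see Definition~\ref{defn:qh}. In Theorem~\ref{thm:main}, the implication $(1)\Rightarrow(2)$ is due to Arinkin and Bezrukavnikov~\cite{ab}, and the substance is that (2) implies (3) and (4). The following special case removes all restrictions on the group and the characteristic from~\cite[Theorem~1.1]{a1}, and extends it to orbit closures.

\begin{cor}\label{cor:nilp}
Let $G$ be any connected reductive group, in any characteristic. Let $Z$ be its nilpotent cone $\cN$, or the closure of a nilpotent orbit. For the middle perversity, $\PCoh^G(Z)$ and $\PCoh^{G\times\Gm}(Z)$ are quasi-hereditary and truncation-finite, the latter in the graded sense.
\end{cor}

The quasi-hereditary property was discovered by Bezrukavnikov~\cite{bez} for $\cN$ in characteristic~$0$. Achar~\cite{a1} proved it for simply connected semisimple groups in good characteristic, and constructed projective objects in certain finite truncations~\cite[Proposition~3.14]{a1}. Minn-Thu-Aye~\cite{min} then showed that the category is properly stratified. For this, see also~\cite[Theorem~2.3]{a2}, which moreover proves the ungraded derived equivalence conjectured in~\cite{a1}, under standard hypotheses on $G$ and $\Bbbk$. All these arguments rely on the Springer resolution. When $X$ is a point and $G$ is connected, truncation-finiteness comes down to Donkin's generalized Schur algebras~\cite{don}. There are related results for staggered sheaves~\cite{a3} and for constructible perverse sheaves~\cite{cw}.

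Theorem~\ref{thm:main} cannot be checked one orbit at a time. Stabilizers usually have unipotent radicals, and the representations of a nontrivial connected unipotent group never form a truncation-finite category. Instead, we show that all objects with prescribed composition factors can be built, up to a negligible error, from sums of finitely many vector bundles in a bounded number of steps. This bounds their Loewy length. The idea of counting steps is borrowed from the theory of strong generation~\cite{rou}. In positive characteristic we need a vanishing theorem for rational cohomology to produce the bundles. Its proof follows the method of van der Kallen and his collaborators~\cite{vdk,svdk,tvdk}.

The hypotheses cannot simply be dropped. In every characteristic, we give a nonreductive group acting on the plane, and an action of $\SL_3$ on a quasi-affine variety, for which the category has finite length but is not quasi-hereditary for any order. Nor can ``quasi-hereditary'' be replaced by ``properly stratified'' in Theorem~\ref{thm:main}. Our method has limits as well. It does not describe the standard objects explicitly, so Corollary~\ref{cor:nilp} makes no claim about the dominance order. We do not know whether the hypothesis involving $a$ is needed in Theorem~\ref{thm:tstr}.

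Sections~\ref{sect:prelim} and~\ref{sect:homol} are pure homological algebra; their outcome is Theorem~\ref{thm:abstract}. Section~\ref{sect:notation} sets up the geometric notation, and Section~\ref{sect:good} verifies the hypothesis of Theorem~\ref{thm:abstract} for equivariant sheaves. Section~\ref{sect:proofs} contains the proofs of the results above, a variant for some nonreductive groups, and the counterexamples.

\section{Preliminaries on finite-length categories}
\label{sect:prelim}

\subsection{Conventions}

All categories are $\Bbbk$-linear. We treat two cases at once. In the \emph{graded case}, our categories carry an exact automorphism $F\mapsto F\la1\ra$, the Tate twist, and we put
\[
\uHom(F,F')=\bigoplus_{n\in\Z}\Hom(F,F'\la n\ra).
\]
The groups $\uExt^i$ are defined likewise. In the \emph{ungraded case}, twists, underlines and the word ``graded'' are to be ignored.

For classes $\mathcal X,\mathcal Y$ of objects in a triangulated category, $\mathcal X*\mathcal Y$ consists of the objects $F$ admitting a distinguished triangle $F'\to F\to F''\to$ with $F'\in\mathcal X$ and $F''\in\mathcal Y$. This operation is associative~\cite[Lemme~1.3.10]{bbd}.

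\subsection{Quasi-hereditary categories}

Let $\fA$ be a finite-length abelian category. Let $S$ be the set of isomorphism classes of simple objects modulo twist, and choose a representative $\Sigma_s$ for each $s\in S$. For $\Xi\subset S$, let $\fA_\Xi$ be the Serre subcategory generated by the $\Sigma_s\la n\ra$ with $s\in\Xi$ and $n\in\Z$. We call $\fA$ \emph{(graded) truncation-finite} if for every finite $\Xi$, the category $\fA_\Xi$ is equivalent to that of finite-dimensional (graded) modules over a finite-dimensional (graded) algebra.

\begin{defn}\label{defn:qh}
Let $\le$ be a partial order on $S$ with finite principal lower sets. In the graded case, assume that $\Sigma_s\not\cong\Sigma_s\la n\ra$ for $n\neq0$. We say that $\fA$ is \emph{(graded) quasi-hereditary} for $\le$ if for every $s$ there are a surjection $\Delta_s\to\Sigma_s$ and an injection $\Sigma_s\to\nabla_s$, with kernel and cokernel in $\fA_{\{t\,:\,t<s\}}$, such that
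\[
\uExt^i(\Delta_s,\Sigma_t)=\uExt^i(\Sigma_t,\nabla_s)=0
\qquad\text{for $i=0,1$ and all $t\not\ge s$.}
\]
We say that $\fA$ is quasi-hereditary if this holds for some such order.
\end{defn}

This is the notion of~\cite{bez,a1}, in the form given in~\cite[\S2.1]{a2}. Nothing is required of $\uExt^1(\Delta_s,\Sigma_s)$, so it is weaker than the notion of a highest weight category.

\subsection{Loewy length}

The \emph{Loewy length} $\LL(F)$ of $F\in\fA$ is the least length of a filtration of $F$ with semisimple subquotients. It is subadditive in short exact sequences, it does not increase on passing to subquotients, and $\LL(F\oplus F')=\max(\LL(F),\LL(F'))$. The part of the next lemma that concerns projectives is a familiar criterion; compare~\cite{gab}.

\begin{lem}\label{lem:loewy}
Assume that $\uHom(\Sigma_s,\Sigma_t)$ and $\uExt^1(\Sigma_s,\Sigma_t)$ are finite-dimensional for all $s,t$, and that $\LL$ is bounded on $\fA_\Xi$ for every finite $\Xi\subset S$. Then $\fA$ is (graded) truncation-finite, and it is (graded) quasi-hereditary for every linear order on $S$ with finite principal lower sets.
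\end{lem}

\begin{proof}
Since $\uHom(\Sigma_s,\Sigma_s)$ is finite-dimensional, no nonzero twist fixes $\Sigma_s$. Let $\Xi$ be finite, and put $e=\max_{s\in\Xi}\sum_{t\in\Xi}\dim\uExt^1(\Sigma_s,\Sigma_t)$. For $Q\in\fA_\Xi$, let $Q_i=\rad^iQ/\rad^{i+1}Q$. Every map from $\rad^iQ$ to a simple object factors through $Q_i$. Therefore the connecting map
\[
\uHom(Q_{i+1},\Sigma_t)=\uHom(\rad^{i+1}Q,\Sigma_t)\to\uExt^1(Q_i,\Sigma_t)
\]
is injective, and $\operatorname{length}Q_{i+1}\le e\cdot\operatorname{length}Q_i$. As $\LL$ is bounded, the objects of $\fA_\Xi$ with simple top have bounded length.

Now let $s\in S$ be arbitrary. By the above, applied to $\Xi\cup\{s\}$, there is an object $Q(s,\Xi)$ of maximal length among those with top $\Sigma_s$ and radical in $\fA_\Xi$. We claim that
\[
\uExt^1(Q(s,\Xi),\Sigma_t)=0\qquad\text{for all $t\in\Xi$.}
\]
Indeed, in a nonsplit extension $0\to\Sigma_t\la n\ra\to Q'\to Q(s,\Xi)\to0$, the simple subobject lies in $\rad Q'$. So $Q'$ would be a longer object of the same kind.

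It follows that $Q=\bigoplus_{s\in\Xi}Q(s,\Xi)$ and its twists are projective generators of $\fA_\Xi$. Hence $\uHom(Q,-)$ identifies $\fA_\Xi$ with the finite-dimensional (graded) right modules over the finite-dimensional algebra $\uHom(Q,Q)$. Given a linear order, we take $\Delta_s=Q(s,\{t:t<s\})$. The same construction in $\fA^{\mathrm{op}}$ gives $\nabla_s$.
\end{proof}

\section{Finite-dimensional algebras from acyclic covers}
\label{sect:homol}

In this section, $\fC$ is an abelian category and $\fD=\Db\fC$. The symbols $H^j$ and $\fD^{\le j}$ refer to the standard $t$-structure. We assume throughout the section that $\fC$ has the following property.

\begin{defn}\label{defn:acyclic}
The category $\fC$ has \emph{enough acyclic covers} if for all $M,N\in\fC$ there is a surjection $P\to M$ such that $\uExt^i(P,N)=0$ for $i>0$ and $\uHom(P,N)$ is finite-dimensional.
\end{defn}

By taking direct sums, one finds a single $P$ that works for finitely many $M$ and $N$ at once.

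\subsection{Partial resolutions}

For a set $\Theta$ of objects of $\fD$, let $\cE(\Theta)$ be the smallest class that contains $0$ and all twists of members of $\Theta$ and is closed under $*$. Let $\add P$ be the class of finite direct sums of twists of $P$. The point of the next lemma is that one object $P$ serves for extensions of every length.

\begin{lem}\label{lem:step}
Let $\Theta\subset\fD^{\le j}$ be finite, and let $Y\in\fD$. There are an object $P\in\fC$ and a finite set $\Theta'\subset\fD^{\le j-1}$ such that
\[
\cE(\Theta)\subset(\add P)[-j]*\cE(\Theta')
\qquad\text{and}\qquad
\dim\uHom(P[-j],Y)<\infty.
\]
\end{lem}

\begin{proof}
Choose $P$ as in Definition~\ref{defn:acyclic}, with $M$ running over the $H^j(\theta)$ for $\theta\in\Theta$, and $N$ over all cohomology objects of members of $\Theta\cup\{Y\}$. By induction on truncations,
\[
\uHom(P[-i],\theta)\cong\uHom(P,H^i(\theta))\qquad\text{for $\theta\in\Theta\cup\{Y\}$ and $i\in\Z$.}
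\]
In particular, $\uHom(P[-j],Y)$ is finite-dimensional. For $\theta\in\Theta$, the surjection $P\to H^j(\theta)$ lifts to a map $P[-j]\to\theta$, whose cone $\theta'$ lies in $\fD^{\le j-1}$. Let $\Theta'$ be the set of these cones. Since $H^{j+1}(\theta)=0$, we also have $\uHom(P[-j],\theta[1])=0$, and therefore
\begin{equation}\label{eqn:lift}
\uHom(P[-j],F[1])=0\qquad\text{for all $F\in\cE(\Theta)$.}
\end{equation}

The twists of members of $\Theta$ lie in $(\add P)[-j]*\cE(\Theta')$. To finish, consider distinguished triangles
\[
F_1\to F\to F_2\to,\qquad P_1\to F_1\to F_1'\to,\qquad P_2\to F_2\to F_2'\to
\]
with $F_i\in\cE(\Theta)$, $P_i\in(\add P)[-j]$ and $F'_i\in\cE(\Theta')$. By~\eqref{eqn:lift}, the map $P_2\to F_2$ lifts to $F$, so we obtain a map $P_1\oplus P_2\to F$. Let $F'$ be its cone, and let $C$ be the cone of $P_1\to F$. The octahedral axiom gives a triangle $F_1'\to C\to F_2\to$ compatible with $F\to F_2$, and it identifies $F'$ with the cone of $P_2\to C$. Applying it once more, to $P_2\to C\to F_2$, we get $F'\in F_1'*F_2'\subset\cE(\Theta')$.
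\end{proof}

Let $\Theta\subset\fD^{\le b}$ be finite, and let $a<b$. Iterating the lemma, we find objects $P_b,\dots,P_{a+1}\in\fC$ with
\begin{equation}\label{eqn:res}
\cE(\Theta)\subset(\add P_b)[-b]*\cdots*(\add P_{a+1})[-a-1]*\fD^{\le a}.
\end{equation}

\begin{cor}\label{cor:homfin}
For all $F,Y\in\fD$, the space $\uHom(F,Y)$ is finite-dimensional.
\end{cor}

\begin{proof}
Use~\eqref{eqn:res} with $\Theta=\{F\}$, with each $\uHom(P_j[-j],Y)$ finite-dimensional, and with $a$ so small that $\uHom(\fD^{\le a},Y)=0$.
\end{proof}

\subsection{Main result}

\begin{thm}\label{thm:abstract}
Let $\fA$ be the heart of a bounded $t$-structure $({}^t\fD^{\le0},{}^t\fD^{\ge0})$ on $\fD$, stable under the twist. Assume that $\fA$ has finite length and that $\fD^{\le a}\subset{}^t\fD^{\le-1}$ for some $a$. Then $\fA$ is (graded) truncation-finite, and it is (graded) quasi-hereditary for every linear order on $S$ with finite principal lower sets.
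\end{thm}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:loewy}. The groups $\uHom$ and $\uExt^1$ in $\fA$ may be computed in $\fD$, so they are finite-dimensional by Corollary~\ref{cor:homfin}.

Let $\Xi\subset S$ be finite, and put $\Theta=\{\Sigma_s:s\in\Xi\}$, so that $\cE(\Theta)=\fA_\Xi$. Choose $b>a$ with $\Theta\subset\fD^{\le b}$, and form~\eqref{eqn:res}. For $F\in F_1*F_2$, the exact sequence ${}^tH^0(F_1)\to{}^tH^0(F)\to{}^tH^0(F_2)$ shows that
\[
\LL({}^tH^0(F))\le\LL({}^tH^0(F_1))+\LL({}^tH^0(F_2)).
\]
The functor ${}^tH^0$ kills $\fD^{\le a}$ and commutes with sums and twists. Hence every $F\in\fA_\Xi$ satisfies
\[
\LL(F)\le\sum_{j=a+1}^b\LL\bigl({}^tH^0(P_j[-j])\bigr).
\]
The right-hand side is finite and independent of $F$.
\end{proof}

\section{Notation for group actions}
\label{sect:notation}

\subsection{Modules and schemes}
\label{ss:schemes}

In this section, $G$ is any smooth linear algebraic group. All representations are rational. A \emph{$G$-algebra} is a finitely generated commutative $\Bbbk$-algebra $A$ on which $G$ acts by automorphisms. An \emph{$(A,G)$-module} is a finitely generated $A$-module $N$ with a compatible $G$-action. If $G$ is reductive, then $A^G$ is a finitely generated algebra and $N^G$ is a finitely generated $A^G$-module, by the theorems of Nagata and Haboush.

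A $G$-scheme $X$ of finite type is \emph{projective over an affine scheme} if the algebra $A=\Gamma(X,\cO_X)$ is finitely generated, the map $X\to\Spec A$ is proper, and $X$ has an equivariant ample line bundle $\cL$. We write $\cF(n)=\cF\otimes\cL^{\otimes n}$.

In the graded case, $G\times\Gm$ acts on $X$ and $\cL$, and the twist is the tensor product with the tautological character of $\Gm$. We put $\tilde G=G\times\Gm$ in the graded case and $\tilde G=G$ in the ungraded case. For a finite-dimensional $\tilde G$-module $V$ and $\cG\in\Coh^{\tilde G}(X)$, adjunction gives
\begin{equation}\label{eqn:adj}
\uExt^i(\cO_X(-n)\otimes V,\cG)\cong\Ext^i_G\bigl(V,R\Gamma(X,\cG(n))\bigr).
\end{equation}

\subsection{Perverse coherent sheaves}

A closed $G$-stable subset $Y\subset X$ is \emph{$G$-irreducible} if $G$ permutes its irreducible components transitively. A \emph{perversity} is an integer-valued function $p$ on such subsets with
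\begin{equation}\label{eqn:perv}
0\le p(Y')-p(Y)\le\dim Y-\dim Y'\qquad\text{whenever $Y'\subsetneq Y$.}
\end{equation}
It is \emph{strict} if both inequalities are always strict. Let ${}^p\fD^{\le0}$ consist of the objects $\cF\in\Db\Coh^G(X)$ such that, at each generic point $\eta$ of each $Y$, the stalk $H^i(\cF)_\eta$ vanishes for $i>p(Y)$. Let ${}^p\fD^{\ge0}$ consist of those whose local cohomology $H^i_\eta(\cF)$ vanishes for $i<p(Y)$.

By~\cite[Theorem~3.10]{ab}, this is a bounded $t$-structure, and $\PCoh^G(X,p)$ denotes its heart. Serre--Grothendieck duality is an anti-equivalence from this heart to the heart for $\bar p(Y)=-\dim Y-p(Y)$. By~\eqref{eqn:perv}, $p$ is bounded. Complexes concentrated in degrees ${}<\min p$ lie in ${}^p\fD^{\le-1}$.

\begin{lem}\label{lem:strict}
The category $\PCoh^G(X,p)$ has finite length if and only if $p$ is strict.
\end{lem}

\begin{proof}
The ``if'' part is~\cite[Corollary~4.13]{ab}. Suppose that $p$ is not strict. Replacing it by $\bar p$ if necessary, we find $Y'\subsetneq Y$ with $p(Y')=p(Y)=m$. Give both their reduced structures, and let $\cI\subset\cO_Y$ be the ideal of $Y'$. Since $\cI^n[-m]\in{}^p\fD^{\le0}$, each object $Q_n={}^pH^0((\cO_Y/\cI^n)[-m])$ is a quotient of $Q={}^pH^0(\cO_Y[-m])$.

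Let $\eta$ be a generic point of $Y'$. For complexes supported on $Y'$, the stalk and the local cohomology at $\eta$ agree. So $\cF\mapsto H^m(\cF)_\eta$ is an exact functor from perverse sheaves supported on $Y'$ to finite-length $\cO_{X,\eta}$-modules, and it sends $Q_n$ to $\cO_{Y,\eta}/\cI_\eta^n$. These modules have unbounded length, because $\dim\cO_{Y,\eta}>0$. Hence $Q$ does not have finite length.
\end{proof}

\section{Good filtrations and acyclic covers}
\label{sect:good}

The aim of this section is Proposition~\ref{prop:covers}. In characteristic~$0$, the reader can pass directly to Corollary~\ref{cor:acyclic}.

\subsection{Nearly good modules}

Until the end of Section~\ref{ss:fg}, $\Bbbk$ has characteristic $\ell>0$, the group $G$ is semisimple and simply connected, and modules have countable dimension. We use the notation of~\cite{jan}. Thus $B$ is the negative Borel subgroup, and $H^0(\lambda)=\ind_B^G\Bbbk_\lambda$, $V(\lambda)$ and $L(\lambda)$ are the dual Weyl, Weyl and simple modules. We write $G_s$ for the $s$th Frobenius kernel, $N^{(s)}$ for the Frobenius twist, and $\St_s=H^0((\ell^s-1)\rho)$ for the Steinberg module.

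Call $N$ \emph{good} if $\Ext^i_G(V(\lambda),N)=0$ for all dominant $\lambda$ and all $i>0$. Equivalently, $N$ has an exhaustive ascending filtration with subquotients of the form $H^0(\lambda)$; see~\cite{fri} and~\cite[II.4.16]{jan}. A finite-dimensional module is \emph{tilting} if it and its dual are good. We need the following facts.
\begin{enumerate}
\item[(G1)] Tensor products of good modules are good, and so are their restrictions to Levi subgroups~\cite[II.4.21, II.4.24]{jan}.
\item[(G2)] If $N$ is good, so is $\St_s\otimes N^{(s)}$. This follows from the isomorphism $\St_s\otimes H^0(\lambda)^{(s)}\cong H^0((\ell^s-1)\rho+\ell^s\lambda)$ of~\cite[II.3.19]{jan}.
\item[(G3)] If $E$ is finite-dimensional, then $\St_s\otimes E$ is good for $s\gg0$. Indeed, it is induced from a $B$-module all of whose weights are dominant, so Kempf's vanishing theorem applies.
\item[(G4)] The module $\St_s$ is tilting and is injective over $G_s$. An indecomposable tilting module that is injective over $G_s$ has a highest weight $\nu$ with $\nu-(\ell^s-1)\rho$ dominant~\cite[II.10.2, II.E.8]{jan}.
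\end{enumerate}

Call $N$ \emph{nearly good} if $T\otimes N$ is good for some nonzero tilting module $T$.

\begin{lem}\label{lem:closure}
\begin{enumerate}
\item Finite-dimensional modules are nearly good.
\item Extensions and direct summands of nearly good modules are nearly good.
\item If $N$ is nearly good and $E$ is finite-dimensional, then $E\otimes N^{(s)}$ is nearly good.
\item If $N$ is the union of a chain $0=N_0\subset N_1\subset\cdots$ and $\bigoplus_iN_i/N_{i-1}$ is nearly good, then so is $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is (G3). For (2), if $T$ works for one module and $T'$ for another, then $T\otimes T'$ works for both, by (G1). For (3), suppose that $T\otimes N$ and $\St_r\otimes E$ are good. By (G1) and (G2), the module $\St_r\otimes\St_s\otimes T^{(s)}$ is tilting, and its tensor product with $E\otimes N^{(s)}$ is good. Part (4) holds because $\Ext^i_G(V(\lambda),-)$ commutes with direct limits.
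\end{proof}

\begin{lem}\label{lem:flag}
Let $P\supset B$ be a parabolic subgroup with Levi factor $L$, and let $E$ be a finite-dimensional $P$-module. There are integers $r$ and $c$ such that $\St_r\otimes\ind_P^G(E\otimes\Bbbk_\lambda)$ is good for every character $\lambda$ of $P$ that satisfies $\la\lambda,\alpha^\vee\ra\ge c$ for all simple roots $\alpha$ not belonging to $L$.
\end{lem}

\begin{proof}
The derived group $L'$ of $L$ is simply connected. Let $\St'_r$ denote its Steinberg module, and choose $r$ so that $\St'_r\otimes E$ is good for $L'$. The restriction of $\St_r$ to $L'$ is tilting and injective over $L'_r$. By (G4) and a comparison of highest weights, each of its indecomposable summands is a summand of $\St'_r\otimes T'$ for some tilting $L'$-module $T'$. By (G1), $\St_r\otimes E$ is therefore good for $L'$, and hence for $L$.

Filter the $P$-module $\St_r\otimes E$ by the weights of a central cocharacter of $L$ that defines $P$. The unipotent radical of $P$ acts trivially on the subquotients, and as $L$-modules they are summands of $\St_r\otimes E$. So $\St_r\otimes E$ has a finite filtration with subquotients $\ind_B^P\Bbbk_\nu$, where the weights $\nu$ are dominant for $L$. Choose $c$ so that all the weights $\nu+\lambda$ are dominant for $G$. By Kempf's theorem, $R\ind_P^G(\ind_B^P\Bbbk_\nu\otimes\Bbbk_\lambda)\cong H^0(\nu+\lambda)$. Hence $\ind_P^G(\St_r\otimes E\otimes\Bbbk_\lambda)$ is good, and the tensor identity finishes the proof.
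\end{proof}

\subsection{Finitely generated modules}
\label{ss:fg}

For dominant weights $\lambda_1,\dots,\lambda_m$ and $\bn\in\N^m$, put $\lambda_\bn=\sum n_j\lambda_j$. Consider the \emph{multicone algebra}
\[
R=\bigoplus_{\bn\in\N^m}H^0(\lambda_\bn).
\]
It is generated by the $H^0(\lambda_j)$, by~\cite[II.14.20]{jan}.

\begin{lem}\label{lem:multicone}
For every $s\ge0$, every $(R^{(s)},G)$-module $N$ is nearly good.
\end{lem}

\begin{proof}
We first reduce to $s=0$. As $G_s$ acts trivially on $R^{(s)}$, the $G_s$-socle series of $N$ is a finite filtration by $(R^{(s)},G)$-modules. By~\cite[II.3.16]{jan}, each subquotient $N'$ is a finite direct sum of modules $L(\mu)\otimes\Hom_{G_s}(L(\mu),N')$. The second factor is an $R^{(s)}$-submodule of $L(\mu)^*\otimes N'$ on which $G_s$ acts trivially, so it is the twist of an $(R,G)$-module. By Lemma~\ref{lem:closure}(2) and~(3), we may thus assume that $s=0$.

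We now use induction on $m$. The case $m=0$ is Lemma~\ref{lem:closure}(1). Let $N_0\subset N$ be a finite-dimensional $G$-submodule that generates $N$. Give $\N^m$ the degree-lexicographic order, which is a linear order of type $\omega$ compatible with addition, and filter $N$ by the submodules $\sum_{\bn'\le\bn}R_{\bn'}N_0$. By Lemma~\ref{lem:closure}(4), we may pass to the associated graded module. So assume that $N=\bigoplus N_\bn$ is $\N^m$-graded and generated in degree $0$.

Let $P\supset B$ be the parabolic subgroup whose Levi factor has as simple roots those orthogonal to all the $\lambda_j$. Then $G/P$ embeds in $\prod_j\mathbb P(H^0(\lambda_j)^*)$, with multihomogeneous coordinate ring $R$. The module $N$ defines an equivariant coherent sheaf on $G/P$, that is, a finite-dimensional $P$-module $E$. By Serre's theorem for a product of projective spaces, there is an integer $d$ such that
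\[
N_\bn\cong\ind_P^G(E\otimes\Bbbk_{\lambda_\bn})\qquad\text{whenever all $n_j\ge d$.}
\]
After increasing $d$, Lemma~\ref{lem:flag} shows that the direct sum of these $N_\bn$ is nearly good.

The sum of the remaining $N_\bn$ is a direct summand of the sum of the finitely many modules $\bigoplus_{\bn\,:\,n_j=i}N_\bn$, where $1\le j\le m$ and $0\le i<d$. Each of these is finitely generated over the multicone algebra obtained by omitting $\lambda_j$, so it is nearly good by induction.
\end{proof}

\begin{prop}\label{prop:nearly}
For any $G$-algebra $A$, every $(A,G)$-module $N$ is nearly good.
\end{prop}

\begin{proof}
The Grosshans filtration of a $G$-module has as its $i$th step the largest submodule whose weights $\mu$ all satisfy $\sum_{\alpha>0}\la\mu,\alpha^\vee\ra\le i$. Let $U^+$ be the unipotent radical of the Borel subgroup opposite to $B$. Regard $A^{U^+}$ as a $B$-algebra through the maximal torus. We use the following results of Grosshans~\cite{gro} and Mathieu~\cite{mat}; see also~\cite[\S2]{vdk} and~\cite[\S1]{tvdk}. The algebras $A^{U^+}$ and $\gr A$ are finitely generated. The latter is a $G$-stable subalgebra of $\hat A=\ind_B^GA^{U^+}$. Finally, there is an $s$ such that $\gr A$ contains the $\ell^s$th power of every element of $\hat A$.

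Choose weight vectors that generate $A^{U^+}$, with weights $\lambda_1,\dots,\lambda_m$. They define a surjection from a polynomial ring onto $A^{U^+}$, which splits as a map of $B$-modules. By induction to $G$ we get a surjection $R\to\hat A$ from the corresponding multicone algebra. Compose it with the $\ell^s$th power map $R^{(s)}\to R$. The composite has image in $\gr A$, and $\hat A$ is finite over that image. So $\gr A$ is a finite $R^{(s)}$-module.

Grosshans's theorem for the square-zero extension $A\oplus N$ shows that $\gr N$ is finitely generated over $\gr A$, and hence over $R^{(s)}$. Now apply Lemmas~\ref{lem:multicone} and~\ref{lem:closure}(4).
\end{proof}

\subsection{Acyclic covers}

Now $G$ is again an arbitrary reductive group, and the characteristic is arbitrary.

\begin{cor}\label{cor:acyclic}
Let $A$ be a $G$-algebra, $N$ an $(A,G)$-module, and $V_0$ a finite-dimensional $G$-module. There is a nonzero finite-dimensional $G$-module $T$ such that $\Ext^i_G(V_0\otimes T\otimes T^*,N)=0$ for all $i>0$.
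\end{cor}

\begin{proof}
In characteristic~$0$, take $T=\Bbbk$. Otherwise, embed $G$ in $G'=\SL_n$. The variety $G'/G$ is affine~\cite{ric}, so $\ind_G^{G'}$ is exact. By invariant theory, $\ind_G^{G'}A$ is a $G'$-algebra, and $N'=\ind_G^{G'}(V_0^*\otimes N)$ is a finitely generated module over it. Proposition~\ref{prop:nearly} gives a nonzero tilting $G'$-module $T$ such that $T\otimes N'$ is good. Then $T^*\otimes T\otimes N'$ is good as well. By Shapiro's lemma and the tensor identity,
\[
\Ext^i_G(V_0\otimes T\otimes T^*,N)\cong H^i(G',T^*\otimes T\otimes N')=0\qquad\text{for $i>0$.}\qedhere
\]
\end{proof}

\begin{prop}\label{prop:covers}
Let $X$ be a $\tilde G$-scheme that is projective over an affine scheme, and assume that $\Gamma(X,\cO_X)^G$ is finite-dimensional. Then $\Coh^{\tilde G}(X)$ has enough acyclic covers.
\end{prop}

\begin{proof}
Let $\cF,\cG\in\Coh^{\tilde G}(X)$. Choose $n$ such that $\cF(n)$ is globally generated and $\cG(n)$ has no higher cohomology. Let $V_0\subset\Gamma(X,\cF(n))$ be a finite-dimensional $\tilde G$-submodule that generates $\cF(n)$. The module $N=\Gamma(X,\cG(n))$ is finitely generated over $A=\Gamma(X,\cO_X)$. Take $T$ as in Corollary~\ref{cor:acyclic}, with trivial $\Gm$-action in the graded case, and put $V=V_0\otimes T\otimes T^*$.

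The evaluation map $T\otimes T^*\to\Bbbk$ is surjective, so $P=\cO_X(-n)\otimes V$ maps onto $\cF$. By~\eqref{eqn:adj}, we have $\uExt^i(P,\cG)\cong\Ext^i_G(V,N)$. This vanishes for $i>0$. For $i=0$ it is $(V^*\otimes N)^G$, a finitely generated module over the finite-dimensional algebra $A^G$.
\end{proof}

\section{Proofs of the main results}
\label{sect:proofs}

\subsection{Reductive groups}

Let $G$ and $X$ be as in the introduction.

\begin{lem}\label{lem:inv}
If $\Db\Coh^G(X)$ has a bounded $t$-structure with finite-length heart, then $\Gamma(X,\cO_X)^G$ is finite-dimensional.
\end{lem}

\begin{proof}
An invariant function $f$ acts on every object, compatibly with distinguished triangles. If $\Sigma$ is a simple object of the heart, then $\End(\Sigma)$ is a division ring, so $f-c$ is invertible on $\Sigma$ for all but at most one $c\in\Bbbk$. The object $\cO_X$ is an iterated extension of finitely many shifts of simple objects. Hence $f-c$ is a unit of $\End(\cO_X)=\Gamma(X,\cO_X)^G$ for all but finitely many $c$. So every element of this finitely generated algebra takes only finitely many values on its closed points, and the algebra is finite-dimensional.
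\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tstr}]
By Lemma~\ref{lem:inv} and Proposition~\ref{prop:covers}, Theorem~\ref{thm:abstract} applies. It remains to count simple objects. In~\eqref{eqn:res}, the $P_j$ can be taken of the form $\cO_X(-n)\otimes V$. Filtering $V$, we see that every simple object of $\fA$ is a composition factor of some ${}^tH^j(\cO_X(-n)\otimes L)$, with $L$ a simple $G$-module. There are only countably many of these objects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (1) and (2) are equivalent by Lemma~\ref{lem:strict}. Each of (3) and (4) includes (2) by definition. Conversely, Theorem~\ref{thm:tstr} shows that (2) implies (3), (4), and the assertion about linear orders.

For the graded statement, note that a $(G\times\Gm)$-irreducible closed subset is $G$-irreducible, since $\Gm$ is connected. So $p$ restricts to a strict perversity for $G\times\Gm$. Its heart has finite length and is stable under the twist. The algebra $\Gamma(X,\cO_X)^G$ is finite-dimensional by Lemma~\ref{lem:inv}, applied to $\PCoh^G(X,p)$. So the graded cases of Proposition~\ref{prop:covers} and Theorem~\ref{thm:abstract} apply. Countability follows as before.
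\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nilp}]
In every characteristic, there are finitely many nilpotent orbits, and they all have even dimension~\cite{hs}. So the middle perversity $p(\overline C)=\frac12\codim_\cN C$ is strict. The variety $Z$ is affine and stable under scaling, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Some nonreductive groups}

On projective schemes, the same method handles groups with a positively graded unipotent radical.

\begin{prop}\label{prop:graded}
Let $G=L\ltimes U$ with $L$ reductive and $U$ unipotent. Assume that some central cocharacter of $L$ acts on $\Bbbk[U]$ with nonnegative weights, and that its invariants there are the constants. Let $X$ be a projective $G$-scheme with an equivariant ample line bundle. Then Theorem~\ref{thm:tstr} and the ungraded part of Theorem~\ref{thm:main} hold for $G$ and $X$.
\end{prop}

\begin{proof}
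We only need to supply acyclic covers. The module $N$ in the proof of Proposition~\ref{prop:covers} is now finite-dimensional. So it suffices to embed a given finite-dimensional module $V_0^*$ in a finite-dimensional module $V^*$ with $H^i(G,V^*\otimes N)=0$ for $i>0$.

By Corollary~\ref{cor:acyclic}, there is a finite-dimensional $L$-module $W\supset V_0^*$ with $H^i(L,W\otimes N)=0$ for $i>0$. The $G$-module $J=\ind_L^GW\cong\Bbbk[U]\otimes W$ contains $V_0^*$, and $H^i(G,J\otimes N)\cong H^i(L,W\otimes N)$. Let $J_d\subset J$ be the sum of the weight spaces of weight ${}\le d$ for the cocharacter. It is a finite-dimensional $G$-submodule. For large $d$ it contains $V_0^*$, and all weights of $(J/J_d)\otimes N$ are positive. The Hochschild complex computing the $U$-cohomology of the latter module then has only positive weights, so the module has no $G$-cohomology. We can therefore take $V^*=J_d$.
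\end{proof}

This applies, for example, to a Schubert variety in the affine Grassmannian of a connected reductive group $H$, with $G=H(\Bbbk[t]/t^n)\rtimes\Gm$ for large $n$. The orbit dimensions there all have the same parity, so strict perversities exist.

\subsection{Counterexamples}

If $G$ has a nontrivial unipotent radical $U$, then $X=G/U$ is affine, and $\Coh^G(X)$ is the category of finite-dimensional $U$-modules. It has one simple object and unbounded Loewy length. Thus the implication $(2)\Rightarrow(4)$ of Theorem~\ref{thm:main} holds for all affine $G$-schemes if and only if $G$ is reductive. The implication $(2)\Rightarrow(3)$ can fail too.

\begin{prop}\label{prop:counter}
Let $V=\Bbbk^2$, and let $G=\SL_2\ltimes V$ act on $X=V$ through $\SL_2$. Let $p(X)=0$ and $p(\{0\})=1$. In every characteristic, $\fA=\PCoh^G(X,p)$ has finite length but is not quasi-hereditary for any order.
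\end{prop}

\begin{proof}
The perversity is strict, and all vector bundles are perverse. The objects of $\fA$ supported at $0$ are shifted sheaves $\cF[-1]$, so they receive no nonzero maps from vector bundles. The stabilizer of a point $x\neq0$ is unipotent. Hence the simple objects are $\cO_X$ and the objects $K_m$ for $m\ge0$, where $K_m$ is the skyscraper sheaf at $0$ with fiber $L(m)$, placed in degree $1$.

The Koszul complex gives the relation
\[
[\cO_X\otimes V\otimes L(m)]=2[\cO_X\otimes L(m)]+[K_m]
\]
in the Grothendieck group. Since $L(m+1)$ is a composition factor of $V\otimes L(m)$, induction shows that the composition factors of $\cO_X\otimes L(m)$ are among $\cO_X,K_0,\dots,K_{m-1}$.

Let $\omega$ be the invariant symplectic form on $V$. The function $((g,u),x)\mapsto\omega(u,gx)$ is a cocycle $G\times X\to\Ga$. Using it, we attach to each finite-dimensional $\Ga$-module $E$ an equivariant vector bundle $\tilde E$, in an exact and functorial way. This bundle is an iterated extension of copies of $\cO_X$. Its fiber at $0$ is $E$ with the trivial $G$-action. On its fiber at $x\ne0$, the group $V$ acts through the surjection $\omega(-,x):V\to\Ga$.

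Suppose that $\fA$ is quasi-hereditary. Let $\Xi$ be the finite set of simple objects that are ${}\le\cO_X$, and let $m$ be minimal with $K_m\notin\Xi$. Put $N_E=\tilde E\otimes L(m)$, an object of $\fA_\Xi$. Let $\nabla$ be the costandard object for $K_m$, and let $Q=\nabla/K_m$. No member of $\Xi$ is ${}\ge K_m$, so $\Hom(N_E,\nabla)=\Ext^1(N_E,\nabla)=0$. Therefore, naturally in $E$,
\[
\Hom(N_E,Q)\cong\Ext^1(N_E,K_m)\cong\Hom_G(E\otimes L(m),L(m))\cong E^*.
\]
Let $r$ be the generic rank of $Q$, and let $E'=\rad^rE$. As a $V$-module, the fiber of $Q$ at $x\ne0$ has Loewy length at most $r$. So every map $N_E\to Q$ vanishes on $N_{E'}$ over the open orbit. The image of $N_{E'}$ is then a quotient of a vector bundle and is supported at $0$, so it is zero. Thus the restriction map $E^*\to(E')^*$ vanishes, and $\rad^rE=0$ for every $E$. This is false, since $\Ga$-modules have unbounded Loewy length.
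\end{proof}

\begin{rmk}
The group in Proposition~\ref{prop:counter} embeds in $\SL_3$, with quotient $\mathbb A^3\smallsetminus\{0\}$. So the same category arises from the action of $\SL_3$ on the quasi-affine variety $\SL_3\times^GX$. In Theorem~\ref{thm:main}, we therefore cannot assume only that $X$ is quasi-affine.
\end{rmk}

\begin{rmk}
In a properly stratified category, the projective cover of a maximal simple object $\Sigma_s$ is filtered by copies of $\Delta_s$; see~\cite[\S2.1]{a2}. Let $X$ be a point, and let $G$ be the symmetric group on three letters, in characteristic~$3$. There are two simple objects $\Sigma_s$ and $\Sigma_t$. They extend each other nontrivially, so they must be comparable, say $t<s$. The projective cover of $\Sigma_s$ is uniserial with factors $\Sigma_s,\Sigma_t,\Sigma_s$, whereas $\Delta_s$ has length~$2$. So the categories of Theorem~\ref{thm:main} need not be properly stratified.
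\end{rmk}

\end{document}
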